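# A short proof of Poincaré's polyhedron theorem for cocompact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan′in, Grossi, and da Silva proved a version of Poincaré's polyhedron theorem for compact polyhedra with curved faces in riemannian manifolds of dimensions 3 and 4. We give a short proof by a single induction on the codimension of a face. It works in every dimension and does not use their hypothesis on the stabilizers of codimension 3 faces.

## 1. Introduction

**1.1.** Many compact manifolds and orbifolds modelled on a riemannian manifold $M$ are built from a compact polyhedron $P\subset M$ whose codimension 1 faces are glued in pairs by isometries. Poincaré's polyhedron theorem tells when the copies of $P$ under the group generated by these isometries tessellate $M$. The classical versions [Ale], [EPe], [Mas] concern totally geodesic faces in constant curvature. In complex hyperbolic space the faces have to be curved, and suitable versions appear in [Mos] and [DPP]. Anan′in and Grossi [AGr] gave local hypotheses, valid in variable curvature, for polyhedra without faces of codimension $>2$. With da Silva, they then treated compact smooth polyhedra in dimensions 3 and 4 [AGS, Theorems 4.1 and 4.3]. These are the two theorems we reprove.

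**1.2.** The two theorems share three hypotheses. The face-pairing isometries send the interior of $P$ to the exterior, the angles around each codimension 2 face add up to $2\pi$, and $P$ stays locally connected when its codimension 3 faces are removed. In dimension 4 there is a fourth: the stabilizer of each codimension 3 face must act on that face through a finite group. In [AGS, 1.2], conditions of this last kind are seen as the obstacle to a verifiable theorem in dimension $\ge5$.

Theorem 4.1 below reaches the same conclusion from the first three hypotheses alone, in any dimension. Completeness and orientability of $M$ are not needed either.

**1.3.** The proof in [AGS], the only one known to us, is an induction on dimension. It cuts $P$ by small spheres and shows that the sections are smooth polyhedra forming trivial families as the radius varies. It then equips the sections with a new groupoid of isometries and compares the tessellations generated by the two groupoids. Dimension 4 requires a subdivision of the edges and a second pass through the argument.

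We need none of these steps, because we never leave $M$. Let $U$ be a small neighbourhood of an interior point $x$ of a face $f$ of codimension $k$. The copies of $P$ glued around $x$, possibly infinitely many, meet $U\setminus f$ only in faces of codimension $<k$. By induction on $k$, they form a covering of $U\setminus f$, and it remains to see that this covering has one sheet. For $k=2$, this is the angle hypothesis. For $k\ge3$, it follows from the connectedness hypothesis, since $U\setminus f$ is simply connected.

The size of $U$ is controlled by the distance from $x$ to $\partial f$, which the gluings preserve. So we need not know in advance that the gluings move $x$ to only finitely many points. This is why the fourth hypothesis disappears.

**1.4.** The setting, the hypotheses, and the tessellation condition are those of [AGS]. The glued space $J$ is standard [Bea, §9.8]. That faces of codimension $\ge3$ are harmless because spheres of dimension $\ge2$ are simply connected is a classical idea; see [Ale] and [EPe]. Lemma 2.4 is a form of the usual covering criterion by balls of uniform radius. The connectedness and volume arguments in 4.2.4 are adapted from [AGS, 4.2.5–4.2.6]. Our contribution is the induction on the complement of a face, with the uniform choice of radius in Lemma 3.5. No result of the papers above is used in the proofs.

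## 2. Stars and coverings

Let $M$ be a riemannian manifold whose components $M_i$ have dimension $n$. Write $d$ for the distance and $B(x,\delta)$ for the open ball, which is connected. The distance between different components, and the distance to the empty set, are infinite.

In this section, $P\subset M$ is a compact set with finitely many nonempty connected subsets $s\subset\partial P$, called *sides*. We are given an involution $s\mapsto\overline s$ on the sides and isometries $I_s$ between components of $M$ such that $I_ss=\overline s$ and $I_{\overline s}=I_s^{-1}$. They generate a groupoid $G$, which is a group when $M$ is connected. Any identity of $G$ is denoted by $1$. For $g:M_j\to M_i$ and $X\subset M$, we put $gX:=g(X\cap M_j)$. The sets $gP$ are the *tiles*.

Call $g,h\in G$ *adjacent at* $z\in M$ if $z\in gs$ and $h=gI_{\overline s}$ for some side $s$. Then $gs=h\overline s$, so the relation is symmetric. It generates an equivalence relation on $\{g\in G\mid z\in gP\}$, whose classes we call the *stars at* $z$. If $z$ is interior to $gP$, then $\{g\}$ is a star at $z$. Left multiplication by $g$ takes the stars at $z$ to the stars at $gz$. For $x\in P$, let $\operatorname{St}x$ be the star at $x$ that contains $1$.

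Form the disjoint union $\{(g,z)\mid g\in G,\ z\in gP\}$ of the tiles, and identify $(g,z)$ with $(h,z)$ whenever $g$ and $h$ lie in the same star at $z$. Let $J$ be the quotient space, $\pi$ the quotient map, and $\varphi:J\to M$ the continuous map $\pi(g,z)\mapsto z$. Thus *the points of $J$ over $z$ are the stars at $z$.* This is the space $J$ of [AGS], where our $(g,z)$ is written $(g,g^{-1}z)$ and the tiles $gP$, $g\in\operatorname{St}x$, are called the formal neighbours of $P$ at $x$.

For $A\subset G$ and an open set $U\subset M$, put
$$A_z:=\{g\in A\mid z\in gP\},\qquad N(A,U):=\{(g,z)\mid z\in U,\ g\in A_z\},\qquad W(A,U):=\pi N(A,U).$$
When $A=\operatorname{St}x$ and $U=B(x,\delta)$, we write $N_{x,\delta}$ and $W_{x,\delta}$. The conclusion of the theorems in [AGS] is the following.

**2.1. Tessellation condition.**

1. For each $x\in P$, the star $\operatorname{St}x$ is finite, and $\pi^{-1}W_{x,\delta}=N_{x,\delta}$ and $\varphi W_{x,\delta}=B(x,\delta)$ for all small $\delta>0$.
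2. For each $i$, there is a positive function $r$ on $P_i:=P\cap M_i$ such that $\varphi$ maps $\bigcup_{x\in P_i}W_{x,r(x)}$ bijectively onto an open set containing the $\varepsilon$-neighbourhood of $P_i$ for some $\varepsilon>0$.

**2.2. Definition.** A set $A\subset G$ is *saturated over* $U$ if $A_z$ is a union of stars at $z$ for every $z\in U$; equivalently, $\pi^{-1}W(A,U)=N(A,U)$. It *tessellates* $U$ if it is finite and $A_z$ is a single star at $z$ for every $z\in U$. Both properties pass to open subsets of $U$. A point $x\in P$ is *good* if $\operatorname{St}x$ tessellates a neighbourhood of $x$.

**2.3. Lemma.** *If $A$ is saturated over $U$, then $W(A,U)$ is open and closed in $\varphi^{-1}U$. If $A$ tessellates $U$, then $\varphi:W(A,U)\to U$ is a homeomorphism.*

**Proof.** The set $W(A,U)$ is open because its preimage $N(A,U)$ is open. Its complement in $\varphi^{-1}U$ is $W(G\setminus A,U)$, which is open for the same reason. If $A$ tessellates $U$, the map is bijective. Its inverse is continuous, being given by $z\mapsto\pi(g,z)$ on each of the finitely many relatively closed sets $U\cap gP$, $g\in A$. $\blacksquare$

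We allow a covering to have empty fibres.

**2.4. Lemma.** *Let $Z\subset P$ be a closed set such that all points of $P\setminus Z$ are good. Let $A$ be saturated over an open set $V$, and suppose that $V\cap gZ=\varnothing$ for all $g\in A$. Then $\varphi:W(A,V)\to V$ is a covering.*

**Proof.** Take $y\in V$ and $\varepsilon>0$ with $B(y,2\varepsilon)\subset V$. The set $L:=\{x\in P\mid d(x,Z)\ge\varepsilon\}$ is compact and consists of good points. By Lebesgue's number lemma, there is $0<\rho\le\varepsilon$ such that every ball $B(x,2\rho)$, $x\in L$, is tessellated by some set containing $1$. We show that $B:=B(y,\rho)$ is evenly covered.

Let $\pi(g,z)\in W(A,B)$, where $g\in A$. Since $B(z,\varepsilon)\subset V$ misses $gZ$, we have $g^{-1}z\in L$. Translating by $g$, we find a set $C\ni g$ that tessellates $B(z,2\rho)\supset B$. By Lemma 2.3, $W(C,B)$ is open and closed in $\varphi^{-1}B$, and $\varphi$ maps it homeomorphically onto the connected set $B$. Hence it is the component of $\pi(g,z)$ in $\varphi^{-1}B$. It lies in $W(A,B)$, which is also open and closed in $\varphi^{-1}B$. So the components of $W(A,B)$ are open, and each is mapped homeomorphically onto $B$. $\blacksquare$

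**2.5. Proposition.** *If every point of $P$ is good, then tessellation condition 2.1 holds and $\varphi:J\to M$ is a covering.*

**Proof.** Part (1) of the condition is immediate. For (2), choose $r(x)>0$ so that $\operatorname{St}x$ tessellates $B(x,2r(x))$. The image $\bigcup_{x\in P_i}B(x,r(x))$ is open and contains the compact set $P_i$, hence an $\varepsilon$-neighbourhood of it.

To prove injectivity, let $z\in B(x,r(x))\cap B(y,r(y))$ with $r(y)\le r(x)$. Then $y\in B(x,2r(x))$, so $(\operatorname{St}x)_y$ is a star at $y$. It contains $1$ and therefore equals $\operatorname{St}y$. Thus $(\operatorname{St}y)_z\subset(\operatorname{St}x)_z$. Both are stars at $z$, so they are the same point of $J$.

The last assertion is Lemma 2.4 with $Z=\varnothing$, $A=G$, and $V=M$. $\blacksquare$

## 3. Smooth polyhedra and their stars

In 3.1–3.4, we recall the definitions of [AGS, Section 3].

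**3.1. Polyhedra.** A *compact smooth polyhedron* of dimension $0$ is a finite set, and its faces are its points. One of dimension $m>0$ is a finite disjoint union of nonempty compact connected sets $c\subset M$ with two properties.

- The set $c$ lies in a smooth $m$-dimensional submanifold and is the closure of its interior $\mathring c$ in that submanifold.
- The boundary $\partial c:=c\setminus\mathring c$ is a finite union of connected compact smooth polyhedra of dimension $m-1$. Any two of them meet in a union of common faces lying in their boundaries.

Its *faces* are the sets $c$ and all faces of the polyhedra making up the $\partial c$.

*Every point of the polyhedron is interior to exactly one face.* Existence is clear. Uniqueness follows by induction on $m$, because a point of two boundary polyhedra lies in a common face of theirs, hence in the interior of a common face. Consequently,

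$(*)$ *a face that meets $\mathring f$ has $f$ among its own faces.*

In particular, $\partial f$ is the union of the faces properly contained in $f$.

From now on, $P$ is a compact smooth polyhedron of dimension $n$, and its sides are its codimension 1 faces. Let $F_k$ be the union of its faces of codimension $\ge k$. The faces of a tile $gP$ are the images under $g$ of the faces of $P$.

**3.2. Face-pairing and cycles.** The isometries $I_s$ of Section 2 form a *face-pairing* if each $I_s$ maps the faces of $s$ onto faces of $\overline s$, and each codimension 2 face lies in exactly two sides. By 3.1, $I_s$ then respects the interiors and boundaries of these faces.

Let $e$ be a codimension 2 face lying in a side $s_1$. Starting with $I_0:=1$, put $I_j:=I_{s_j}I_{j-1}$, and let $s_{j+1}$ be the side other than $\overline s_j$ that contains $I_je$. We say that $e$ belongs to a *geometric cycle* if $I_\ell=1$ and $s_{\ell+1}=s_1$ for some $\ell\ge1$. We take the least such $\ell$ and read the indices modulo $\ell$.

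**3.3. Angles.** Near an interior point $x$ of a codimension 2 face $e$, the boundary of $P$ consists of two smooth half-hypersurfaces meeting along $e$, and $P$ is a curvilinear wedge between them. When normal coordinates at $x$ are magnified, this wedge converges to the product of $\mathrm T_xe$ and a sector of the normal plane. The opening $\alpha_e(x)\in[0,2\pi]$ of the sector is the *interior angle*. Thus
$$\alpha_e(x)=2\pi\lim_{r\to0}\frac{\operatorname{vol}\big(B(x,r)\cap P\big)}{\operatorname{vol}B(x,r)}.\tag{3.3.1}$$
As in [AGS, 3.11], the angle is also taken at the points of $\partial e$. There it is understood by continuity, so $\alpha_e$ is a continuous function on $e$.¹ The *total angle* of a geometric cycle at $x\in e$ is $\sum_{j=0}^{\ell-1}\alpha_{I_je}(I_jx)$.

> ¹ This convention underlies the use of a single test point in [AGS, 3.11]. One may instead define $\alpha_e$ only on $\mathring e$ and test condition (b) below at one point of each component of $\mathring e$. The argument in 4.2.3 then applies to each component.

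**3.4. The three conditions.**

**(a) Interior into exterior.** Each $I_s$ carries the inward normal of $s$ to the outward normal of $\overline s$.

**(b) Total angle.** Each codimension 2 face $e$ belongs to a geometric cycle whose total angle is $2\pi$ at some point of $e$. Restarting a cycle at another of its faces only permutes the terms of the sum, so one point per cycle suffices.

**(c) Connectedness near codimension 3.** For each $v\in F_3$, the set $B(v,\delta)\cap P\setminus F_3$ is connected for all small $\delta>0$.

The next lemma uses none of these conditions. The star in it may be infinite.

**3.5. Lemma.** *Let $P$ have a face-pairing, let $x$ be an interior point of a face $f$ of codimension $k$, and put $A:=\operatorname{St}x$. Then $f$ is a face of $gP$ for every $g\in A$, and there is a ball $B$ centred at $x$ such that*

1. *$A$ is saturated over $B$;*
2. *$A$ is a star at every point of $B\cap f$;*
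3. *$B\cap gF_k=B\cap f$ for every $g\in A$.*

**Proof.** Suppose that $f$ is a face of $gP$ and that $x\in gs$. By $(*)$, $f$ is a face of $gs$. So it is a face of the adjacent tile $gI_{\overline s}P$, with the same interior and boundary. Starting from $g=1$, we obtain the first assertion.

Fix $0<r<d(x,\partial f)$. For each face $c$ of $P$, the set $c^r:=\{y\in c\mid d(y,\partial c)\ge r\}$ is a compact subset of $\mathring c$. By $(*)$, it is disjoint from every face $c'$ that does not contain $c$. Take $\delta>0$ smaller than the finitely many distances $d(c^r,c')$ so obtained, and put $B:=B(x,\delta)$. For $g\in A$, we have $g^{-1}x\in c^r$ with $c=g^{-1}f$. Therefore *every face of $gP$ that meets $B$ contains $f$.*

This gives (3), because a face of codimension $\ge k$ containing $f$ equals $f$. If $g\in A$ is adjacent to $h$ at a point of $B$, then the side involved contains $x$, so $h\in A$. This gives (1). Finally, elements of $A$ adjacent at $x$ are adjacent at every point of $f$. Together with (1), this gives (2). $\blacksquare$

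## 4. Main theorem

**4.1. Theorem.** *Let $M$ be a riemannian manifold with components of dimension $n$, and let $P\subset M$ be an $n$-dimensional compact smooth polyhedron with a face-pairing that satisfies conditions* (a), (b), (c) *of* 3.4. *Then tessellation condition* 2.1 *holds, and $\varphi:J\to M$ is a covering.*

The cases $n=3$ and $n=4$ contain Theorems 4.1 and 4.3 of [AGS].

**Proof.** By Proposition 2.5, it suffices to show that every $x\in P$ is good. We use induction on the codimension $k$ of the face $f$ with $x\in\mathring f$. For $k=0$, the star $\{1\}$ tessellates the interior $\mathring P$.

**4.2.1. The covering.** Let $k\ge1$, and assume that all points of $P\setminus F_k$ are good. Put $A:=\operatorname{St}x$. Inside the ball of Lemma 3.5, choose an open neighbourhood $U$ of $x$, of finite volume, such that the pair $(U,U\cap f)$ is diffeomorphic to $(\mathbb R^n,\mathbb R^{n-k})$. Then $V:=U\setminus f$ is homotopy equivalent to the sphere $\mathbb S^{k-1}$.

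By Lemma 3.5 (1) and (3), Lemma 2.4 applies with $Z=F_k$. So
$$\varphi:W(A,V)\to V$$
is a covering. Its fibre over $z$ is the set of stars contained in $A_z$. Lemma 3.5 (2) takes care of the points of $U\cap f$. Hence $A$ tessellates $U$ as soon as we prove that

> *$A$ is finite and the covering has exactly one sheet.*

**4.2.2. Codimension 1.** Here $f$ is a side $s$. It is the only side through $x$, and $\overline s$ is the only side through $I_sx$. So $A=\{1,I_{\overline s}\}$. The set $V$ has two components and misses the boundaries of $P$ and $I_{\overline s}P$. Each of these tiles is the closure of its interior and has $x$ on its boundary, so it contains one component of $V$ and misses the other. By (a), the two tiles contain different components. Thus there is one sheet.

**4.2.3. Codimension 2.** Write $e:=f$ and consider its geometric cycle. The only sides through $I_jx$ are $\overline s_j$ and $s_{j+1}$, so the elements adjacent to $I_j^{-1}$ at $x$ are $I_{j-1}^{-1}$ and $I_{j+1}^{-1}$. Hence $A=\{I_j^{-1}\mid0\le j<\ell\}$. This set is finite and is the same for all $x\in\mathring e$. The continuous function
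$$\theta(y):=\sum_{g\in A}\alpha_{g^{-1}e}(g^{-1}y),\qquad y\in e,$$
does not exceed the total angle at $y$, since its terms are among those of the total angle.

Since $V$ is connected and meets $P$, the covering has a constant number $m(x)\ge1$ of sheets. For $z\in V$ outside the null set $\bigcup_{g\in A}g\,\partial P$, the stars contained in $A_z$ are singletons, so $z$ lies in $gP$ for exactly $m(x)$ elements $g\in A$. Therefore
$$m(x)\operatorname{vol}B(x,r)=\sum_{g\in A}\operatorname{vol}\big(B(x,r)\cap gP\big)$$
for small $r$. Letting $r\to0$ and using (3.3.1), we get $\theta(x)=2\pi m(x)$.

This applies to every point of $\mathring e$, which is dense in the connected set $e$. So the continuous function $\theta/2\pi$ is a constant positive integer. By (b), it is at most $1$ at some point. Hence $m(x)=1$.

**4.2.4. Codimension $\ge3$.** Now $V$ is simply connected, so each component (sheet) of $W(A,V)$ is mapped bijectively onto $V$.

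Take $\varepsilon>0$ with $B(x,2\varepsilon)\subset U$. By (c), the compact set $F_3$ is covered by finitely many balls $B_1,\dots,B_q$, centred in $F_3$ and of radii $<\varepsilon$, such that each $B_l\cap P\setminus F_3$ is connected. For $g\in A$, we have $g^{-1}x\in F_3$. Choose $B_l\ni g^{-1}x$ and put $U_g:=gB_l$, so that $x\in U_g\subset U$.

The set $U_g\cap gP\setminus f$ lies between the connected set $g(B_l\cap P\setminus F_3)$ and its closure. It is therefore connected, and so is
$$C_g:=\{\pi(g,z)\mid z\in U_g\cap gP\setminus f\}\subset W(A,V).$$
Let $g,h\in A$ be adjacent at $x$, with $x\in gs$ and $h=gI_{\overline s}$. The neighbourhood $U_g\cap U_h$ of $x$ contains a point $z\in g\mathring s$. Then $z\notin f$ and $\pi(g,z)=\pi(h,z)$, so $C_g$ meets $C_h$. Any two elements of $A$ are joined by a chain of adjacencies at $x$. Hence *all the $C_g$ lie in one sheet.*

It follows that the sets $U_g\cap g\mathring P$, $g\in A$, are pairwise disjoint. Indeed, over a common point of two of them, this sheet would contain two distinct stars $\{g\}$ and $\{h\}$. These sets lie in $U$, which has finite volume, and each has volume at least $\min_l\operatorname{vol}(B_l\cap\mathring P)>0$. So $A$ is finite.

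Now $\bigcap_{g\in A}U_g$ is a neighbourhood of $x$ and contains a point $z\in V$. The whole fibre over $z$ lies in $\bigcup_gC_g$, hence in one sheet. So there is no other sheet. $\blacksquare$

In the usual setting, finiteness of the stabilizers comes out as a consequence.

**4.3. Corollary.** *In Theorem 4.1, suppose also that $P$ is connected and that $M$ is connected and simply connected. Then the tiles cover $M$, have disjoint interiors, and form a locally finite family. In particular, $G$ is discrete and the stabilizer of every face is finite.*

**Proof.** The images of the tiles in $J$ are connected, and those of $gP$ and $gI_{\overline s}P$ meet. So $J$ is connected, and the covering $\varphi$ is a homeomorphism. Thus there is exactly one star at each $z\in M$, which shows that the tiles cover $M$ and have disjoint interiors. This star is a translate of some $\operatorname{St}x$, so it tessellates a neighbourhood of $z$. No other tile meets that neighbourhood, since $\varphi$ is injective. Hence a compact set meets $gP$ for only finitely many $g$. $\blacksquare$

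**4.4. Example.** Theorem 4.1 is strictly stronger than [AGS, Theorem 4.3] even in dimension 4. Let $M:=\mathbb R^4/\mathbb Z^4$ and $P:=[0,\frac12]^3\times\mathbb R/\mathbb Z$. Pair opposite sides by the translations through $(\frac12,0,0,t)$, $(0,\frac12,0,0)$, and $(0,0,\frac12,0)$, with $t$ irrational. Each cycle consists of four right angles, and (a), (b), (c) hold. The codimension 3 faces are circles, and the square of the first translation rotates each of them with infinite order. So the stabilizer hypothesis fails, while tessellation condition 2.1 holds.
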